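\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ev}{\operatorname{ev}}

\title{An Order Barrier for Entropic Discretizations\\ of Systems with Gibbs Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which standard time integrators inherit the monotonicity of entropy from every system of ordinary differential equations that has it. For the Gibbs entropy, we prove that no Runge--Kutta method, and more generally no B-series method, of order two or higher does so, however small the time step. For a general convex entropy density we find the highest possible order exactly. It is unbounded for quadratic densities. For all others it is three if the density or its Legendre transform has a nonpositive fourth derivative, and one otherwise. We also show that a modified entropy cannot remove the barrier for the Gibbs entropy. For each Runge--Kutta or strictly stable linear multistep method of order at least two, there is an entropy conservative system on which the numerical entropy rises by an amount independent of the time step.
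\end{abstract}

\section{Introduction}
Kinetic and fluid models express irreversibility through an entropy inequality, and this inequality is often the main nonlinear estimate available for them. Much effort has therefore gone into discretizations that retain it. For a distribution $f=(f_1,\dots,f_N)$ over finitely many states with weights $\Delta v_i>0$, the entropy has the form
\begin{equation}\label{eq:eta}
\eta(f)=\sum_{i=1}^N U(f_i)\,\Delta v_i ,
\end{equation}
and the Gibbs entropy is the case $U(y)=y\log y$. A successful discretization in space and velocity leads to a system
\begin{equation}\label{eq:ode}
\frac{\dd f}{\dd t}=Q(f)
\end{equation}
with three properties:
\begin{enumerate}[label=(P\arabic*)]
\item the mass is conserved: $\sum_i Q_i(f)\Delta v_i=0$;
\item every $f_i(t)$ stays in the domain of $U$, which means positivity in the Gibbs case;
\item the entropy is monotone: $\eta'(f)\cdot Q(f)\le0$.
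\end{enumerate}
Examples are discrete velocity models, discretized Fokker--Planck equations, and entropy stable schemes for conservation laws \cite{CHKL,Tadmor}.

It remains to discretize time. The backward Euler method keeps (P3) for every convex $U$. If $U$ is quadratic, the algebraically stable Runge--Kutta methods keep it at every order \cite{BB}, and A-stable multistep methods in one-leg form dissipate a modified entropy \cite{Dahlquist}. For other entropies, high order has been reached in two ways. One can assume more about $Q$, such as enough dissipation \cite{JS} or an entropy inequality for the forward Euler step \cite{GKS}. Or one can build $U$ into the method, through special averages \cite{LMR,Tadmor}, a change of unknown \cite{BEJ,JM}, a relaxation parameter \cite{RSDPK}, or the entropy fix of Cai, Hu, Kuang, and Lin \cite{CHKL}. Whether such modifications are necessary has been studied for explicit methods and quadratic $U$ \cite{RK}. For general $U$ there are formulas for the entropy produced by a given Runge--Kutta method \cite{Lozano1,Lozano2}, but to our knowledge the existence of a high-order method that needs no modification has not been decided. The barriers for positivity and contractivity \cite{BC,Spijker} do not decide it, because they disappear once the step is restricted.

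In this paper we settle the question for every convex $U$. The highest possible order is $1$, $3$, or $\infty$, and an explicit condition on $U$ tells which. It is $1$ for the Gibbs entropy, for the quantum entropies, and for the physical entropy of gas dynamics. For these entropies we prove more: the errors can accumulate to a fixed increase of entropy, so that no modified entropy is monotone either. In this sense some device like that of \cite{CHKL} is unavoidable beyond first order.

The closest earlier results concern conservation. A B-series that conserves all cubic invariants is the exact flow \cite{CM,IQT}. Modified invariants are studied in \cite{CFM}, and examples of energy drift are given in \cite{FHP}. Here we have an inequality for one fixed density in place of an identity for a class of invariants, and the answer is different: it depends on $U$, and order three is exceptional. We use Butcher's tree system \cite{Butcher}, the algebra of trees of \cite{CK}, and the device of appending an observable as an extra unknown, as in \cite{MS}.

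Section~\ref{sec:main} introduces the class of methods and states the theorems, which are proved in section~\ref{sec:proofs}. Section~\ref{sec:examples} applies them to kinetic and fluid models, and section~\ref{sec:conclusions} concludes.

\section{Main results}\label{sec:main}
We first fix the classes of systems and methods, and then state three theorems.

\subsection{Brief review of B-series}
Let $\Omega\subset\R^d$ be open and convex, and let $U\in C^\infty(\Omega)$ have a positive definite Hessian. The states $f_i$ lie in $\Omega$. We call \eqref{eq:ode} \emph{admissible} if $Q$ is smooth on $\Omega^N$ and (P1)--(P3) hold; $N$ and the weights are arbitrary. Our counterexamples will be of a special kind. An \emph{entropy conservative system} is an admissible system with $\Delta v_i=1$, with $Q$ compactly supported in $\Omega^N$, and with equality in (P3). The compact support makes (P2) automatic.

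We use the notation of \cite[Chapter III]{HLW}. A rooted tree is either the single vertex $\bullet$ or a tree $\tau=[\tau_1,\dots,\tau_k]$ obtained by joining $\tau_1,\dots,\tau_k$ to a new root. Its order $|\tau|$ is the number of vertices. Its symmetry and density are
\[
\sigma(\tau)=\prod_j\sigma(\tau_j)\prod_l\mu_l!,\qquad \gamma(\tau)=|\tau|\prod_j\gamma(\tau_j),
\]
where the $\mu_l$ count equal trees among the $\tau_j$. The elementary differentials are $F(\bullet)=Q$ and $F(\tau)=Q^{(k)}[F(\tau_1),\dots,F(\tau_k)]$. By a \emph{method} we mean a one-step map $\Phi_h$ with step size $h$ such that, for every $n$ and uniformly on compact sets,
\begin{equation}\label{eq:bseries}
\Phi_h(f)=f+\sum_{|\tau|\le n}h^{|\tau|}\frac{a(\tau)}{\sigma(\tau)}F(\tau)(f)+O(h^{n+1}),
\end{equation}
with coefficients $a(\tau)$ independent of $Q$. This covers explicit and implicit Runge--Kutta methods, their multiderivative and Rosenbrock variants, and the extrapolation and deferred correction methods built from them. In fact, B-series are characterized by compatibility with affine maps \cite{MMMV}.

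The method has \emph{order} $p<\infty$ if $a(\tau)=1/\gamma(\tau)$ for all $|\tau|\le p$, but not for all $|\tau|=p+1$. With $n=p+1$ and $e(\tau)=a(\tau)-1/\gamma(\tau)$, it then differs from the exact flow by
\begin{equation}\label{eq:E}
h^nE+O(h^{n+1}),\qquad E=\sum_{|\tau|=n}\frac{e(\tau)}{\sigma(\tau)}F(\tau).
\end{equation}
The \emph{effective order} is the supremum of the orders of $\chi_h^{-1}\circ\Phi_h\circ\chi_h$ over all finite B-series $\chi_h=\mathrm{id}+O(h)$. Such a conjugation has no effect on the equation $\dot f=\lambda f$. Hence the effective order is finite unless the stability function has the Taylor series of $e^z$. In particular it is finite for every Runge--Kutta method.

\begin{definition}
A method is \emph{entropic} for $U$ if, for every admissible system and every $f\in\Omega^N$, there is $h_0>0$ such that $\eta(\Phi_h(f))\le\eta(f)$ for $0<h<h_0$.
\end{definition}

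This is a very weak requirement, since $h_0$ may depend on both the system and the state.

\subsection{Main results}
The answer involves the Legendre transform, defined on the open set $U'(\Omega)$ by $U^*(U'(u))=U'(u)\cdot u-U(u)$. Consider the two conditions
\begin{enumerate}[label=(C\arabic*)]
\item $U^{(4)}(u)[a,a,a,a]\le0$ for all $u\in\Omega$ and $a\in\R^d$;
\item $(U^*)^{(4)}(w)[a,a,a,a]\le0$ for all $w\in U'(\Omega)$ and $a\in\R^d$.
\end{enumerate}
Let $u(t)$ solve $U'(u(t))=U'(u)+tU''(u)a$. Differentiating this relation three times shows that the fourth derivative of $U^*$ in the direction $U''(u)a$ equals $3q-U^{(4)}[a,a,a,a]$, where
\[
q=q(u,a)=U'''[a,a,\cdot\,]\cdot (U'')^{-1}\,U'''[a,a,\cdot\,]\ge0 .
\]
Thus (C2) is equivalent to
\begin{equation}\label{eq:C2}
U^{(4)}(u)[a,a,a,a]\ge3q(u,a)\qquad\text{for all }u\text{ and }a .
\end{equation}

The first theorem is the barrier.

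\begin{theorem}\label{thm:barrier}
Suppose that $U$ is not a quadratic polynomial, and let $\Phi_h$ be a method of order $p\ge2$. Assume that $p\ne3$, or that $U$ satisfies neither (C1) nor (C2). Then there are an entropy conservative system, a state $f$, and $c>0$ such that
\[
\eta(\Phi_h(f))-\eta(f)=c\,h^{p+1}+O(h^{p+2}).
\]
In particular, the method is not entropic.
\end{theorem}

The exception at order three is real, and classical methods realize it.

\begin{theorem}\label{thm:sharp}
The following methods are entropic:
\begin{enumerate}[label=(\roman*)]
\item the backward Euler method, for every $U$;
\item the two-stage Radau IA method, of order three, if $U$ satisfies (C1);
\item the two-stage Radau IIA method, of order three, if $U$ satisfies (C2);
\item the Gauss methods, of every even order, if $U$ is quadratic.
\end{enumerate}
In cases (i), (ii), and (iv), the entropy inequality holds for every $h>0$ for which the stages and the result lie in $\Omega^N$.
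\end{theorem}

Parts (i) and (iv) are well known and are included for completeness. Together, the two theorems give the highest order of an entropic method:
\[
p^*(U)=\begin{cases}
\infty&\text{if $U$ is quadratic,}\\
3&\text{if $U$ is not quadratic and satisfies (C1) or (C2),}\\
1&\text{otherwise.}
\end{cases}
\]

\begin{example}
Let $\Omega=(0,\infty)$ and $U''(y)=y^{\alpha-2}$. These are the power entropies, and $\alpha=1$ is the Gibbs entropy. Condition (C1) reads $(\alpha-2)(\alpha-3)\le0$, and \eqref{eq:C2} reads $(\alpha-2)(3-2\alpha)\ge0$. Hence $p^*=\infty$ for $\alpha=2$, $p^*=3$ for the other $\alpha\in[3/2,3]$, and $p^*=1$ for all remaining $\alpha$. In particular, \emph{no method of order two or higher is entropic for the Gibbs entropy}. The range $[3/2,3]$ also appears in the work of Langer and Maz'ya \cite{LM} on fourth-order operators acting on nonnegative functions.
\end{example}

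An increase of size $h^{p+1}$ in one step might still be harmless. Symplectic methods do not conserve the energy exactly, and the second-order backward differentiation formula need not decrease a quadratic entropy at each step, yet both control a nearby quantity. The last theorem excludes this for entropies like that of Gibbs. We say that $U$ is of \emph{logarithmic type} if $\Omega$ contains a segment $u_0+yw$, $0<y<y_1$, on which
\begin{equation}\label{eq:logtype}
U(u_0+yw)=c\,y\log y+R(y),\qquad c>0,\quad R\in C^\infty([0,y_1)).
\end{equation}

\begin{theorem}\label{thm:drift}
Let $U$ be of logarithmic type, and let $\Phi_h$ be a method whose effective order $p$ is finite and at least two. Then there are an entropy conservative system, a state $f^0$, a compact set $\mathcal C\subset\Omega^N$, and constants $\rho,C>0$ with the following property. For every sufficiently small $h$, the iterates $f^{k+1}=\Phi_h(f^k)$ satisfy
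\[
\eta(f^k)\ge\eta(f^0)+\rho\qquad\text{for some }k\le Ch^{-p-1},
\]
and $f^0,\dots,f^k\in\mathcal C$. The same is true for any sequence with
\begin{equation}\label{eq:pseudo}
|f^{k+1}-\Phi_h(f^k)|\le K\,(h^{p+2}+h\vartheta^k),
\end{equation}
where $K>0$ and $0<\vartheta<1$ are independent of $h$.
\end{theorem}

The last statement allows us to treat multistep methods. A consistent linear multistep method
\begin{equation}\label{eq:lmm}
\sum_{j=0}^s\alpha_jf^{k+j}=h\sum_{j=0}^s\beta_jQ(f^{k+j})
\end{equation}
is \emph{strictly stable} if all roots of the polynomial $(\zeta-1)^{-1}\sum_j\alpha_j\zeta^j$ lie in the open unit disk. The Adams methods and the zero-stable backward differentiation formulas are examples.

\begin{corollary}\label{cor:lmm}
The conclusion of Theorem~\ref{thm:drift} holds for every strictly stable linear multistep method of order $p\ge2$, with any starting values $f^j=f^0+O(h)$.
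\end{corollary}

Since $\rho$ does not depend on $h$, none of these methods has a nonincreasing modified entropy. Here a modified entropy may be any function $\eta_h(f^k,\dots,f^{k+s-1})$, even one that depends on $Q$, whose difference from $\eta(f^k)$ tends to zero with $h$, uniformly for arguments in a compact set that differ by $O(h)$.

\begin{remark}
The theorems concern the whole class (P1)--(P3), and $N$ in the counterexamples depends on the method. They do not contradict results for smaller classes, such as \cite{GKS,JS}, which exploit dissipation. Nor do they apply to maps outside the form \eqref{eq:bseries}, such as projection, relaxation, or Patankar-type schemes. Section~\ref{sec:transport} shows that the failure also occurs for familiar discretizations.
\end{remark}

\section{Theoretical proofs of the order barriers}\label{sec:proofs}
We begin by turning the leading entropy error into a polynomial. Theorem~\ref{thm:barrier} follows from a study of its sign, and Theorem~\ref{thm:drift} from a study of the sign of its time integral. Throughout, $n\ge3$, the numbers $e(\tau)$, $|\tau|=n$, are not all zero, and $E$ is defined by \eqref{eq:E} for whichever vector field is under discussion.

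\subsection{The entropy defect}
An \emph{open system} is any smooth system
\[
\dot y=g(y,\xi),\qquad \dot\xi=X(y,\xi)
\]
on an open subset of $\Omega\times\R^M$. We append the equation $\dot z=-U'(y)\cdot g$, so that $U(y)+z$ is conserved. The \emph{defect} is
\[
P(y,\xi)=U'(y)\cdot E^y+E^z,
\]
where $E^y$ and $E^z$ are components of $E$ for the extended system. The first lemma removes the constraints (P1)--(P3) by realizing $z$ as the entropy of a large reservoir.

\begin{lemma}\label{lm:closure}
Let $\Gamma$ be a point in the domain of an open system, or a periodic orbit of it, and let $\varepsilon>0$. There is an entropy conservative system which, in smooth coordinates $(y,\xi,\theta,\mu,\eta)$ near a set
\[
\hat\Gamma=\{(y,\xi)\in\Gamma,\ \theta=0,\ \mu=0,\ \eta=\eta_0\}\subset\Omega^N,
\]
reads
\begin{equation}\label{eq:closed}
\dot y=g,\qquad\dot\xi=X,\qquad\dot\theta=-\theta,\qquad\dot\mu=0,\qquad\dot\eta=0 .
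\end{equation}
Here $\mu$ is the total mass minus a constant. Moreover, $|\eta'\cdot E-P|<\varepsilon$ on $\hat\Gamma$.
\end{lemma}

\begin{proof}
Fix distinct $u_\pm\in\Omega$. Put $w=u_+-u_-$ and $c=(U'(u_+)-U'(u_-))\cdot w>0$. For a large integer $L$, let $N=1+M+2L$, and let $A_L(y,\xi,z)$ be the state with the following components: the vector $y$; the $M$ vectors $u_-+\xi_jw/L$; and $L$ copies of each of
\[
u_++\frac1L\Big(\zeta w-y-\frac1L\sum_j\xi_jw\Big)\quad\text{and}\quad u_--\frac{\zeta w}{L},
\qquad\text{where }\zeta=\frac{z+U'(u_+)\cdot y}{c}.
\]
The map $A_L$ is affine and injective, and the mass is constant on its image. By Taylor's formula, there is a constant $\eta_0=\eta_0(L)$ such that
\begin{equation}\label{eq:reservoir}
\eta(A_L(y,\xi,z))=\eta_0+U(y)+z+O(1/L)
\end{equation}
on compact sets, together with all derivatives.

Complete $(y,\xi,z)$ to affine coordinates $(y,\xi,z,\theta,\mu)$ on $\R^{dN}$ in which the image of $A_L$ is $\{\theta=0,\mu=0\}$. By \eqref{eq:reservoir}, for large $L$ the equation $\eta=\eta_0$ has a solution $z=-U(y)+O(1/L)$ over $\Gamma$. This defines $\hat\Gamma$, and near it $\partial_z\eta>0$. So $\eta$ can replace $z$ as a coordinate. Define $Q$ by \eqref{eq:closed}, and multiply it by a cutoff function equal to one near $\hat\Gamma$. The result is an entropy conservative system.

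The affine subspace $\{\theta=0,\mu=0\}$ is invariant, so the elementary differentials on it are those of the restricted field. By \eqref{eq:reservoir}, this field converges with all derivatives to the extended open system as $L\to\infty$, and the restriction of $\eta'$ converges to $(U'(y),0,1)$. Hence $\eta'\cdot E-P\to0$ uniformly on $\hat\Gamma$.
\end{proof}

To compute $P$, let $\cH$ be the algebra of real polynomials with one variable for each tree. We give the variable $\tau$ the degree $|\tau|$, and write $\cH_j$ for the part of degree $j$. A \emph{product} is a monomial with at least two factors. Define a linear map $B$ and a derivation $\delta$ by
\[
B1=\bullet,\qquad B(\tau_1\cdots\tau_k)=[\tau_1,\dots,\tau_k],\qquad\delta B\varphi=\varphi .
\]
Let $\cI=\ker\delta$. Let $\cI_+$ consist of its elements without constant term, and let $\cI_+^2$ be the span of all $ab$ with $a,b\in\cI_+$. The map
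\[
\pi=1-B\delta
\]
is a projection onto $\cI$ that preserves degrees and annihilates trees. For $\tau\ne\bullet$, put
\[
\iota_\tau=\sum_{j\ge0}\frac{(-\bullet)^j}{j!}\,\delta^j\tau\in\cI .
\]
Then $\iota_\tau-\tau$ is a combination of products of smaller trees. Therefore $\bullet$ and the $\iota_\tau$ with $|\tau|\le j$ are free generators of the algebra generated by the trees of order at most $j$. In these variables $\delta=\partial/\partial\bullet$, so $\cI=\R[\iota_\tau]$. Finally, $\cJ^j$ denotes the ideal generated by the trees of order greater than $j$.

Extend $e$ to a linear functional on $\cH$ that vanishes on products and outside $\cH_n$, and set $\ell=e\circ\pi$. Then
\begin{equation}\label{eq:ell}
\ell=0\text{ on trees and on }\cI_+^2,\qquad \ell(\iota_\tau)=e(\tau).
\end{equation}
In particular $\ell\ne0$. We apply $\ell$ also to formal series, where it sees only the part of degree $n$.

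From now on, the coordinates of $\R^M$ are the trees of order at most $n$. We regard $\delta$ as the vector field on $\R^M$ with components $\delta\tau$. This is Butcher's tree system, and its solution through the origin is $\xi_\tau(t)=t^{|\tau|}/\gamma(\tau)$.

\begin{lemma}\label{lm:formula}
For the open system $\dot y=g(\xi)$, $\dot\xi=\delta(\xi)$, let $\hat g$ be the Taylor series of $g$ at the origin, and write $Y=y+B\hat g=y+\sum_\tau x_\tau\tau$. Then
\[
P(y,0)=\ell(U(Y)),
\]
where $U(Y)$ is expanded about $y$. Every choice of the vectors $x_\tau\in\R^d$, $|\tau|\le n$, occurs for some $g$.
\end{lemma}

\begin{proof}
Let $\mathbf e_\tau$ be the coordinate vectors of $\R^M$, and let $\tau=[\tau_1,\dots,\tau_k]$. For any smooth $G(\xi)$, the definition of $\sigma$ shows that
\[
\frac1{\sigma(\tau)}G^{(k)}(0)\big[\sigma(\tau_1)\mathbf e_{\tau_1},\dots,\sigma(\tau_k)\mathbf e_{\tau_k}\big]
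\]
is the coefficient of $\tau$ in $B\hat G$. By induction, the $(\xi,y)$-component of $F(\tau)/\sigma(\tau)$ at $(y,0)$ is therefore $(\mathbf e_\tau,x_\tau)$. This vector is the image of $\mathbf e_\tau$ under the differential of the affine map $\xi\mapsto(\xi,Y(\xi))$. So the $z$-component of $F(\tau)/\sigma(\tau)$ is given by the same rule with $G=-U'(Y)\cdot g$. Since $\hat g=\delta Y$, it is the coefficient of $\tau$ in $-B\delta U(Y)$. Consequently,
\[
P(y,0)=U'(y)\cdot e(Y)-e(B\delta U(Y))=e\big(U(Y)-B\delta U(Y)\big),
\]
because $e$ vanishes on products. For the last claim, take $g=\delta Y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:barrier}}
A polynomial of one sign cannot depend linearly on any of its variables. The next two lemmas draw the algebraic consequences. For $j=0$, the first one is a form of the theorem on cubic invariants in \cite{CM}.

\begin{lemma}\label{lm:three}
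Let $j\ge0$. If $\ell$ vanishes on all monomials in $\cJ^j$ with at most three factors, then it vanishes on $\cJ^j$.
\end{lemma}

\begin{proof}
We use induction on the number of factors. Consider $T\psi uv$, where $T,u,v$ are trees, $|T|>j$, and $\psi\ne1$ is a monomial. Put $a=\pi(uv)=uv-B\delta(uv)\in\cI_+$. Then
\[
T\psi uv=T\psi\,B\delta(uv)+\pi(T\psi)\,a+B\delta(T\psi)\,a .
\]
The first term lies in $\cJ^j$ and has fewer factors. The second lies in $\cI_+^2$. The third lies in $\cJ^j$ and has at most three factors, since $B\delta(T\psi)$ is a combination of trees of order greater than $j$. So $\ell$ annihilates all three.
\end{proof}

For even $n=2m$, set $\cN=(\cJ^m+\cI_+^2)\cap\cH_n$. We write $[s^j]$ for the coefficient of $s^j$ in a series.

\begin{lemma}\label{lm:structure}
Let $n=2m\ge4$, and let $r$ be a linear functional on $\cH_n$ that vanishes on $\cN$. There are constants $c$ and $c_\tau$, $|\tau|=m$, all zero only if $r=0$, such that for every $Y=y_0+\sum x_\tau\tau$,
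\begin{equation}\label{eq:structure}
r(U(Y))=c\,[s^{2m}]U(y(s))+[s^m]U'(y(s))\cdot\sum_{|\tau|=m}c_\tau x_\tau ,
\end{equation}
where
\[
y(s)=y_0+\sum_{j=1}^my_js^j,\qquad y_j=\sum_{|\tau|=j}\frac{x_\tau}{\gamma(\tau)} .
\]
\end{lemma}

\begin{proof}
If $2\le|\tau|<m$ and $\varphi\in\cH_{n-|\tau|}$, then $\iota_\tau\varphi=\iota_\tau\pi\varphi+\iota_\tau B\delta\varphi\in\cN$, because $\varphi$ has degree greater than $m$. Also $\iota_\tau\iota_{\tau'}\in\cN$ for $|\tau|=|\tau'|=m$. These elements and $\cJ^m\cap\cH_n$ span $\cH_n$ together with $\bullet^{2m}$ and the $\bullet^m\iota_\tau$, $|\tau|=m$. Put $c=r(\bullet^{2m})$ and $c_\tau=r(\bullet^m\iota_\tau)$.

Let $\ev:\cH\to\R[s]$ be the algebra homomorphism that sends $\tau$ to $s^{|\tau|}/\gamma(\tau)$ if $|\tau|\le m$, and to zero otherwise. Since $\iota_\tau$ is a first integral of the tree system, $\ev\iota_\tau=0$ for $|\tau|\le m$. Hence the functional
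\[
Z\mapsto c\,[s^{2m}]\ev Z+\sum_{|\tau|=m}c_\tau\,[s^m]\ev\frac{\partial Z}{\partial\tau}
\]
agrees with $r$ on the spanning set above. Taking $Z=U(Y)$ gives \eqref{eq:structure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
Let $n=p+1$. For an entropy conservative system, \eqref{eq:E} gives
\[
\eta(\Phi_h(f))-\eta(f)=h^n\eta'(f)\cdot E(f)+O(h^{n+1}).
\]
By Lemmas~\ref{lm:closure} and~\ref{lm:formula}, it is enough to find $Y=y_0+\sum x_\tau\tau$ with $y_0\in\Omega$ and $P:=\ell(U(Y))>0$. We suppose that $P\le0$ for all $Y$, and show that then $p=3$ and (C1) or (C2) holds.

As $U$ is not quadratic, there are $u_*\in\Omega$ and $w\in\R^d$ with $U_3:=U'''(u_*)[w,w,w]\ne0$. Put $U_2=U''(u_*)[w,w]>0$. For $Y=u_*+w\sum t_\tau\tau$, the defect $P$ is a polynomial in the scalars $t_\tau$. The coefficient of a monomial with two or three factors is a nonzero multiple of the value of $\ell$ on the corresponding monomial of trees.

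If $n$ is odd, the substitution $t_\tau\to(-1)^{|\tau|}t_\tau$ changes the sign of $P$, so this polynomial is zero. Lemma~\ref{lm:three} with $j=0$ then gives $\ell=0$, a contradiction.

Thus $n=2m\ge4$. The polynomial is affine in each $t_\tau$ with $|\tau|>m$. Being bounded above, it does not depend on these variables. By Lemma~\ref{lm:three} and \eqref{eq:ell}, $\ell$ vanishes on $\cN$, and $P$ has the form \eqref{eq:structure}.

Suppose that $c_\tau\gamma(\tau)$ is not the same for all $\tau$ of order $m$. Then we can keep $y(s)=u_*+ws^m$ fixed while $\sum c_\tau x_\tau$ runs through all multiples of $w$. Since $[s^m]U'(y(s))\cdot w=U_2\ne0$, this makes $P$ positive. Hence
\begin{equation}\label{eq:two}
P=c\,[s^{2m}]U(y(s))+\beta\,y_m\cdot[s^m]U'(y(s)),\qquad(c,\beta)\ne(0,0),
\end{equation}
and the vectors $y_1,\dots,y_m$ are arbitrary.

Let $m\ge3$, and take $y(s)=u_*+\varepsilon(s+\dots+s^{m-1})w+\lambda\varepsilon^2s^mw$. Then
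\[
P=\tfrac16\,c\,U_3\,\varepsilon^3\,[s^{2m}](s+\dots+s^{m-1})^3+O(\varepsilon^4).
\]
The coefficient of $s^{2m}$ is positive because $3\le2m\le3(m-1)$. As $\varepsilon$ can have either sign, $c=0$. It follows that
\[
P=\beta\,\varepsilon^4\lambda\Big(\lambda U_2+\frac{m-1}2U_3\Big)+O(\varepsilon^5).
\]
The function of $\lambda$ takes both signs, so $\beta=0$. This contradicts \eqref{eq:two}.

There remains $m=2$, that is, $p=3$. With $y(s)=y_0+as+bs^2$, formula \eqref{eq:two} becomes
\begin{equation}\label{eq:quartic}
-P=A_1U''[b,b]+A_2U'''[a,a,b]+\frac{2A_2-A_1}{12}\,U^{(4)}[a,a,a,a],
\end{equation}
where $A_1=-c/2-\beta$ and $A_2=-(c+\beta)/2$ are not both zero. Taking $a=0$ gives $A_1\ge0$. If $A_1=0$, the choice $y_0=u_*$, $a=w$, $b=\lambda w$ makes \eqref{eq:quartic} negative for some $\lambda$. So we may normalize $A_1=1$. Minimizing over $b$, we obtain
\[
(2A_2-1)\,U^{(4)}(y_0)[a,a,a,a]\ge3A_2^2\,q(y_0,a)\qquad\text{for all }y_0\text{ and }a .
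\]
The value $A_2=1/2$ is impossible because $q(u_*,w)>0$. If $A_2<1/2$, then (C1) holds. If $A_2>1/2$, then \eqref{eq:C2} holds, since $A_2^2\ge2A_2-1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
The idea is to view the Radau methods as discontinuous Galerkin methods with quadrature \cite{LR}. The jump has the right sign by convexity, and (C1) or (C2) gives the sign of the quadrature error.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Consider one component of $f$. Denote its old value, new value, and stages by $u$, $u^+$, and $u_j$. Let $k_j$ be $h$ times the corresponding component of $Q$ at stage $j$. The weights $b_j$ of all four methods are positive, so by (P3) it suffices to show
\begin{equation}\label{eq:cell}
U(u^+)-U(u)\le\sum_jb_j\,U'(u_j)\cdot k_j .
\end{equation}
In case (i) this is convexity. In case (iv) it holds with equality, because the Gauss coefficients satisfy $b_ia_{ij}+b_ja_{ji}=b_ib_j$ \cite{BB}.

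For the other cases we use the Radau quadrature rules. For a smooth function $\psi$, there are $t_1,t_2\in[0,1]$ such that
\begin{align}
\psi(1)-\psi(0)&=\tfrac14\psi'(0)+\tfrac34\psi'(\tfrac23)+\tfrac1{216}\psi^{(4)}(t_1),\label{eq:left}\\
\psi(1)-\psi(0)&=\tfrac34\psi'(\tfrac13)+\tfrac14\psi'(1)-\tfrac1{216}\psi^{(4)}(t_2).\label{eq:right}
\end{align}

The Radau IA method has $b=(\frac14,\frac34)$ and can be written as
\[
u_1=u+\tfrac14(k_1-k_2),\qquad u_2=u_1+\tfrac23k_2,\qquad u^+=u_1+k_2 .
\]
By (C1) and \eqref{eq:left} with $\psi(t)=U(u_1+tk_2)$,
\[
U(u^+)-U(u_1)\le\tfrac14U'(u_1)\cdot k_2+\tfrac34U'(u_2)\cdot k_2 .
\]
Convexity gives $U(u_1)-U(u)\le\frac14U'(u_1)\cdot(k_1-k_2)$. The sum of these two inequalities is \eqref{eq:cell}.

The Radau IIA method has $b=(\frac34,\frac14)$ and $u^+=u_2$, and its stage equations are equivalent to
\[
k_1=\tfrac32(u_1-u)+\tfrac12(u_2-u),\qquad k_2=-\tfrac92(u_1-u)+\tfrac52(u_2-u).
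\]
Let $w(t)$ be the affine function with $w(\frac13)=U'(u_1)$ and $w(1)=U'(u_2)$. For small $h$ it maps $[0,1]$ into $U'(\Omega)$. Substitution shows that the right-hand side of \eqref{eq:cell} equals
\[
w(1)\cdot u_2-w(0)\cdot u-w'\cdot\big(\tfrac34u_1+\tfrac14u_2\big).
\]
Put $\psi(t)=U^*(w(t))$, so that $\psi'(\frac13)=w'\cdot u_1$ and $\psi'(1)=w'\cdot u_2$. By (C2) and \eqref{eq:right}, the last expression is at least
\[
\big(w(1)\cdot u_2-U^*(w(1))\big)-\big(w(0)\cdot u-U^*(w(0))\big)\ge U(u_2)-U(u),
\]
where we have used the Fenchel--Young inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:drift}}
A modified entropy changes the defect by a time derivative, so we now need the time derivative at the level of trees. Let $D$ be the derivation of $\cH$ defined by $D\bullet=1$ and $DB\varphi=BD\varphi$ for monomials $\varphi\ne1$. On a tree of order at least two, $D$ removes one leaf in all possible ways. Let $\cK=\ker D$. The argument used for $\delta$ shows that $\cH$ is the polynomial ring $\cK[\bullet]$, with $D=\partial/\partial\bullet$. In particular $D$ is surjective.

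Choose a homogeneous basis $\kappa_0=1,\kappa_1,\kappa_2,\dots$ of $\cK$, and put
\[
T_{\nu,j}=\frac1{j!}B(\bullet^j\kappa_\nu),\qquad n_\nu=1+\deg\kappa_\nu .
\]
The $T_{\nu,j}$ form a basis of the span of the trees, and $T_{\nu,j}$ has degree $n_\nu+j$. They satisfy $DT_{\nu,j}=T_{\nu,j-1}$ for $j\ge1$, $DT_{\nu,0}=0$ for $\nu\ne0$, and $DT_{0,0}=1$. We will repeatedly use integration by parts in the form
\begin{equation}\label{eq:parts}
v_0\varphi=D\sum_{j\ge0}(-1)^jv_{j+1}D^j\varphi\qquad\text{whenever }Dv_{j+1}=v_j\text{ for all }j .
\end{equation}
The sum is finite. All subspaces below are graded, so preimages under $D$ can be taken homogeneous.

\begin{lemma}\label{lm:D}
The derivation $D$ commutes with $\delta$, and it commutes with $\pi$ on $\cH_j$ for $j\ge2$. For $j\ge1$,
\[
D\cJ^j\subset\cJ^{j-1},\qquad \cI\cap\cJ^{j-1}\subset D(\cI\cap\cJ^j).
\]
Moreover, $D\cI_+=\cI_+$ and $D\cI_+^2=\cI_+^2$.
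\end{lemma}

\begin{proof}
The commutator of $D$ and $\delta$ is a derivation that vanishes on trees, so it is zero. On $\cH_j$ with $j\ge2$ we then have $DB\delta=BD\delta=B\delta D$. The first inclusion is clear.

The basis $T_{\nu,j}$ shows that every tree is the image under $D$ of a combination of trees of the next order. By \eqref{eq:parts}, $\cJ^{j-1}\subset D\cJ^j$. If $a\in\cI$ equals $D\varphi$ with $\varphi\in\cJ^j$ homogeneous, then $a=D\pi\varphi$. Also $\pi\varphi\in\cJ^j$, since $B\delta\varphi$ is a combination of trees of order greater than $j$. This proves the second inclusion.

The case $j=1$ gives $\cI_+\subset D\cI_+$. The reverse inclusion holds because $\cI$ has no nonzero element of degree one. The statement on $\cI_+^2$ now follows from the Leibniz rule and \eqref{eq:parts}.
\end{proof}

The main algebraic step is that a preimage can be chosen to meet both kinds of constraint at once. The proof is given in Appendix~\ref{app:lift}.

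\begin{lemma}\label{lm:lift}
For $m\ge2$, $D$ maps $\cI_+^2\cap\cJ^m\cap\cH_{2m}$ onto $\cI_+^2\cap\cJ^{m-1}\cap\cH_{2m-1}$.
\end{lemma}

The next lemma identifies the errors that a conjugation can remove.

\begin{lemma}\label{lm:conj}
Let $\Phi_h$ be a method of order $n-1$ with error coefficients $e$. If $\ell$ vanishes on $\cK$, then its effective order is at least $n$.
\end{lemma}

\begin{proof}
On $\cI$ we have $e=\ell$. Since $D$ maps $\cI\cap\cH_n$ onto $\cI\cap\cH_{n-1}$, there is a functional $\lambda$ on the latter space such that $e=\lambda\circ D$ on the former. As $D\cI_+^2=\cI_+^2$, the functional $\lambda$ vanishes on $\cI_+^2$. We can therefore extend it to $\cH_{n-1}$ by setting $\lambda(\tau)=\lambda(\iota_\tau)$ on trees and $\lambda=0$ on products. For $|\tau|=n\ge3$, $D\iota_\tau$ equals $D\tau-\delta\tau$ plus products. Hence
\[
e(\tau)=\lambda(D\tau)-\lambda(\delta\tau).
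\]
Put $G=\sum_{|\tau|=n-1}\lambda(\tau)F(\tau)/\sigma(\tau)$. The rule for differentiating a B-series \cite[Lemma IX.9.1]{HLW} and the identity $Q'F(\tau)=F([\tau])$ give
\[
G'Q=\sum_{|\tau|=n}\frac{\lambda(D\tau)}{\sigma(\tau)}F(\tau),\qquad
Q'G=\sum_{|\tau|=n}\frac{\lambda(\delta\tau)}{\sigma(\tau)}F(\tau).
\]
Thus $E=G'Q-Q'G$. For $\chi_h=\mathrm{id}+h^{n-1}G$, Taylor expansion yields
\[
\chi_h^{-1}\circ\Phi_h\circ\chi_h=\Phi_h+h^n(Q'G-G'Q)+O(h^{n+1}),
\]
and this method has order at least $n$.
\end{proof}

The logarithm enters through the following elementary fact.

\begin{lemma}\label{lm:laplace}
For $n\ge3$, the integral $\int y^{(n)}\log y\,\dd t$ takes both signs on the smooth positive functions $y$ that equal one outside a given interval.
\end{lemma}

\begin{proof}
We may center the interval at zero. Choose a smooth function $\phi$ supported in it that attains its maximum only at zero and equals $1-t^2\pm t^n$ near zero. For $y=e^{\lambda\phi}$, the integral equals $(-1)^n\lambda\int e^{\lambda\phi}\phi^{(n)}\,\dd t$. For large $\lambda$ it has the sign of $(-1)^n\phi^{(n)}(0)$, which is ours to choose.
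\end{proof}

A \emph{test path} consists of a smooth positive function $y(t)$ that is equal to one constant outside a compact set, and of functions $g_\nu\in C_c^\infty(\R)$ for the indices $\nu\ne0$ with $n_\nu\le n$. With $g_0=y'$, it defines the formal series
\begin{equation}\label{eq:path}
Y(t)=y(t)+\sum_{\nu,j}g_\nu^{(j)}(t)\,T_{\nu,j},\qquad\text{which satisfies }\dot Y=DY .
\end{equation}
At any one time, the coefficients of $Y$ up to degree $n$ can be prescribed freely, subject to $y>0$.

\begin{lemma}\label{lm:average}
Let $U(y)=y\log y$. If $\ell$ does not vanish on $\cK$, then some test path satisfies
\[
J:=\int_\R\ell\big(U(Y(t))\big)\,\dd t>0 .
\]
\end{lemma}

\begin{proof}
Suppose that $J\le0$ for all test paths. We will show that $\ell$ vanishes on $\cK$.

\emph{Step 1: first variations.} Since $\frac{\dd}{\dd t}U'(Y)=DU'(Y)$, integration by parts shows that the variational derivative of $J$ with respect to $g_\nu$, $\nu\ne0$, is $\ell(S_\nu U'(Y))$, and that with respect to $y$ is $\ell(S_0U'(Y))$. Here
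\[
S_\nu\varphi=\sum_{j\ge0}(-1)^jT_{\nu,j}D^j\varphi\quad(\nu\ne0),\qquad
S_0\varphi=\varphi-\sum_{j\ge0}(-1)^jT_{0,j}D^{j+1}\varphi .
\]
For $Y=1+\sum x_\tau\tau$, the coefficient of each monomial in $U'(Y)=1+\log Y$ is a nonzero multiple of the same monomial in the $x_\tau$. So if one of the variational derivatives vanishes for all test paths, then the corresponding functional $\ell\circ S_\nu$ vanishes on $\cH$. As $S_0$ is the identity on $\cK$, it suffices to prove that $J$ is identically zero.

If $n$ is odd, replacing $y(t)$ by $y(-t)$ and $g_\nu(t)$ by $(-1)^{n_\nu}g_\nu(-t)$ changes the sign of $J$, and we are done. Let $n=2m\ge4$.

\emph{Step 2: $\ell$ vanishes on $\cK\cap\cJ^m$.} If $n_\nu>m$, then $J$ is affine in $g_\nu$. Being bounded above, it is independent of $g_\nu$, so $\ell\circ S_\nu=0$. We claim that the elements $S_\nu\varphi$ of degree $n$ with $n_\nu>m$ span $\cK\cap\cJ^m\cap\cH_n$. They clearly belong to this space. An arbitrary element $Z$ of it has a unique representation
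\[
Z=\sum_{n_\nu+j>m}T_{\nu,j}\,\varphi_{\nu,j},\qquad\deg\varphi_{\nu,j}<m .
\]
After subtracting the elements $S_\nu\varphi_{\nu,0}$, we may assume that only terms with $j\ge1$ occur. If $Z\ne0$, let $l>m$ be the least value of $n_\nu+j$ that occurs. The part of $DZ$ involving trees of order $l-1\ge m$ is $\sum_{n_\nu+j=l}T_{\nu,j-1}\varphi_{\nu,j}\ne0$. This contradicts $DZ=0$ and proves the claim.

\emph{Step 3: $\ell$ vanishes on $\cK\cap\cN$.} Let $Z=Z_1+Z_2\in\cK\cap\cH_n$ with $Z_1\in\cI_+^2$ and $Z_2\in\cJ^m$ of degree $n$. Then $DZ_1=-DZ_2\in\cI_+^2\cap\cJ^{m-1}$. By Lemma~\ref{lm:lift}, $DZ_1=DZ_3$ for some $Z_3\in\cI_+^2\cap\cJ^m\cap\cH_n$. In the decomposition
\[
Z=(Z_1-Z_3)+(Z_2+Z_3),
\]
the first term lies in $\cI_+^2$ and the second in $\cK\cap\cJ^m$. Hence $\ell(Z)=0$.

\emph{Step 4: computation of $J$.} By Step 3, there is a functional $r$ on $\cH_n$ that vanishes on $\cN$ and agrees with $\ell$ on $\cK\cap\cH_n$. Then $\ell-r=\lambda\circ D$ for a functional $\lambda$ on $\cH_{n-1}$, and $(\ell-r)(U(Y))=\frac{\dd}{\dd t}\lambda(U(Y))$ has integral zero. So $J=\int r(U(Y))\,\dd t$, and we can use \eqref{eq:structure}.

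In that formula $y_j=y^{(j)}(t)/j!$. Indeed, $\sum_j y_js^j$ is the truncated value of $Y(t)$ at $\xi(s)$, the point $\xi(s)$ is reached from the origin by the flow of $D$ (see the proof of Lemma~\ref{lm:orbit}), and $D^jY=Y^{(j)}$. Thus the $g_\nu$ with $\nu\ne0$ enter only through $\sum c_\tau x_\tau$, and $J$ is affine in them. Being bounded above, $J$ does not depend on them, and we set them equal to zero. Then $\sum c_\tau x_\tau$ is a constant multiple of $y^{(m)}$. Furthermore, $[s^m]U'(y(s))=(U'(y))^{(m)}/m!$ and
\[
[s^{2m}]U(y(s))=\frac{(U(y))^{(2m)}}{(2m)!}-\sum_{j=m+1}^{2m}\frac{y^{(j)}\,(U'(y))^{(2m-j)}}{j!\,(2m-j)!}.
\]
After integrating by parts, we find a constant $c_0$ such that
\[
J=c_0\int y^{(n)}\log y\,\dd t
\]
for every test path. By Lemma~\ref{lm:laplace}, $c_0=0$.
\end{proof}

We next turn the test path into an attracting periodic orbit.

\begin{lemma}\label{lm:orbit}
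Let $U$ be of logarithmic type. If $\ell$ does not vanish on $\cK$, then some open system has an exponentially stable periodic orbit along which $\oint P\,\dd t>0$.
\end{lemma}

\begin{proof}
The derivation $D$ sends each coordinate of $\R^M$ to an affine function. So it generates a flow $\Theta_t$ of affine maps, with $\varphi\circ\Theta_t=e^{tD}\varphi$. This flow preserves the vector field $\delta$, because $D$ and $\delta$ commute. The two vector fields agree at the origin, hence along $\Theta_t(0)$, and therefore $\Theta_t(0)=\xi(t)$.

Take a test path from Lemma~\ref{lm:average}, and define
\[
g(\xi)=\sum_\nu g_\nu(\xi_\bullet)\,\kappa_\nu(\xi).
\]
Then $g\circ\Theta_t=\sum_\nu g_\nu(t+\xi_\bullet)\kappa_\nu(\xi)$. In particular $g(\xi(t))=y'(t)$, and the series that Lemma~\ref{lm:formula} associates with $y(t)$ and $g\circ\Theta_t$ is \eqref{eq:path}.

With $u_0$ and $w$ from \eqref{eq:logtype} and a small $\varepsilon>0$, consider the open system $\dot u=\varepsilon g(\xi)w$, $\dot\xi=\delta(\xi)$. It has the solution $(u(t),\xi(t))$ with $u(t)=u_0+\varepsilon y(t)w$. Elementary differentials commute with affine changes of coordinates, so the defect along this solution is $\ell(U(u_0+\varepsilon Y(t)w))$. Since $\ell$ annihilates affine functions of $Y$, the integral of the defect is $\varepsilon cJ+O(\varepsilon^2)$. Fix $\varepsilon$ so that it is positive.

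Choose $t_0$ such that $g$ vanishes for $|\xi_\bullet|\ge t_0$. The arc $\xi([-t_0-1,t_0+1])$ is embedded, and we complete it to a smooth embedded closed curve in $\R^M$. Let $X$ be a vector field near this curve that equals $\delta$ near the arc and has the curve as a periodic orbit. In tubular coordinates $(s,\omega)$, add to $X$ the field $-\lambda\phi(s)\,\omega\cdot\partial_\omega$, where $\phi\ge0$ is nonzero and supported away from the arc. This multiplies the transverse monodromy matrix by $\exp(-\lambda\oint\phi\,\dd t)$, so the orbit is exponentially stable for large $\lambda$.

Multiply $g$ by a cutoff function that equals one near $\xi([-t_0,t_0])$ and vanishes near the added part of the curve. Along that part, $u$ is constant and the defect is zero. As $u(-t_0)=u(t_0)$, we obtain a periodic orbit with $\oint P\,\dd t>0$. Finally, let $\bar u(\xi)$ be a smooth function that equals $u$ along the orbit, and add $-\varepsilon'(u-\bar u(\xi))$ to the equation for $u$. The orbit is unchanged and becomes exponentially stable in all variables. For small $\varepsilon'>0$ the integral stays positive.
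\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:drift}]
Choose $\chi_h$ such that $\Psi_h=\chi_h^{-1}\circ\Phi_h\circ\chi_h$ has order $p$. Let $n=p+1$, and let $e$ be the error coefficients of $\Psi_h$. Its order cannot be raised by a further conjugation, so by Lemma~\ref{lm:conj}, $\ell$ does not vanish on $\cK$. Lemmas~\ref{lm:orbit} and~\ref{lm:closure} now give an entropy conservative system of the form \eqref{eq:closed} with a periodic orbit $\hat\Gamma$ on which $\eta'\cdot E$ has a positive mean value $2c$. We take $f^0\in\hat\Gamma$.

Choose a smooth function $W$ whose derivative along $\hat\Gamma$ is $\eta'\cdot E-2c$. Then
\[
\eta'\cdot E-W'\cdot Q\ge c\qquad\text{near }\hat\Gamma .
\]
The orbit is exponentially stable for the subsystem in $(y,\xi,\theta)$. By Floquet theory, there is a smooth function $V(y,\xi,\theta)$, comparable to the squared distance from the orbit, with $V'\cdot Q\le-c_1V$ nearby for some $c_1>0$. Fix $\rho>0$ so small that both inequalities hold on the compact neighborhood
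\[
\mathcal R=\{V\le2\rho,\ |\mu|\le2\rho,\ |\eta-\eta_0|\le2\rho\}
\]
of $\hat\Gamma$.

Let $f^k$ satisfy \eqref{eq:pseudo}, and put $u^k=\chi_h^{-1}(f^k)=f^k+O(h)$. While $u^k\in\mathcal R$, the point $u^{k+1}$ differs from the exact flow of $u^k$ by $h^nE(u^k)+O(h^{n+1}+h\vartheta^k)$. Note that $\mu'\cdot E=0$, because $\mu$ is an affine invariant. With $\tilde\eta=\eta-h^pW$, we obtain
\begin{align*}
V(u^{k+1})&\le(1-c_1h)V(u^k)+O(h^2+h\vartheta^k),\\
\mu(u^{k+1})&=\mu(u^k)+O(h^{n+1}+h\vartheta^k),\\
\tilde\eta(u^{k+1})&\ge\tilde\eta(u^k)+ch^n-O(h^{n+1}+h\vartheta^k).
\end{align*}
Summing these relations shows that, for small $h$ and up to and including the first index at which $u^k$ leaves $\mathcal R$,
\[
V(u^k)=O(h),\qquad\mu(u^k)=O(h+kh^{n+1}),\qquad\eta(u^k)-\eta_0\ge\tfrac c2\,kh^n-O(h).
\]
The last inequality forces an exit at some $k\le Ch^{-n}$. At that index $V$ and $\mu$ are $O(h)$, and $\eta-\eta_0\ge-O(h)$. So the exit takes place through $\eta(u^k)>\eta_0+2\rho$. Hence $\eta(f^k)\ge\eta(f^0)+\rho$ for small $h$, and we can take for $\mathcal C$ a compact neighborhood of $\mathcal R$.
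\end{proof}

Corollary~\ref{cor:lmm} is derived from this theorem in Appendix~\ref{app:lmm}.

\section{Examples}\label{sec:examples}
We now evaluate the criteria for common entropies, and then exhibit the barrier on a standard discretization. All computations are analytic.

\subsection{Entropies of kinetic and fluid models}
By the Cauchy--Schwarz inequality, $q(u,a)\ge U'''[a,a,a]^2/U''[a,a]$. Therefore both (C1) and (C2) fail if the restriction $\psi$ of $U$ to some line satisfies
\begin{equation}\label{eq:test}
0<\psi''\psi^{(4)}<3(\psi''')^2
\end{equation}
at one point. For an entropy of logarithmic type, the two sides behave like $2c^2/y^4$ and $3c^2/y^4$ as $y\to0$. So $p^*=1$, and Theorem~\ref{thm:drift} applies as well.

The Fermi--Dirac and Bose--Einstein entropies
\[
y\log y+(1-y)\log(1-y),\qquad y\log y-(1+y)\log(1+y)
\]
are of this type; the second is also the entropy of radiation. So is the physical entropy $U=-\varrho\log(\mathsf p/\varrho^{\Gamma_0})$ of an ideal gas with density $\varrho$, pressure $\mathsf p$, and adiabatic exponent $\Gamma_0>1$. Indeed, along a ray $yw$ in the conservative variables, it equals a positive multiple of $y\log y$ plus a linear function.

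For the shallow water and isentropic Euler equations, the entropy is the energy $|\mathsf m|^2/(2\varrho)+\Pi(\varrho)$, where $\mathsf m$ is the momentum. For large fixed $\mathsf m$, the term in $1/\varrho$ dominates, and \eqref{eq:test} reduces to $0<48<108$. Again $p^*=1$.

\subsection{Free transport equation}\label{sec:transport}
The transport part of a kinetic equation conserves the Gibbs entropy, so it has no dissipation to absorb errors. Consider $\partial_tf+\partial_xf=0$ on a periodic grid with weights $\Delta x$, and any scheme
\[
Q_j=-\frac{\hat F_{j+1/2}-\hat F_{j-1/2}}{\Delta x}
\]
that conserves the Gibbs entropy and has a smooth consistent flux with a fixed stencil. One such flux is Tadmor's \cite{Tadmor}, which here is the logarithmic mean
\[
\hat F_{j+1/2}=\frac{f_{j+1}-f_j}{\log f_{j+1}-\log f_j}.
\]
Take a method of order $p\ge2$ with stability function $e^z+C_0z^{p+1}+O(z^{p+2})$ and $C_0\ne0$. This includes the explicit Runge--Kutta methods with $p$ stages and order $p$, and the Gauss and Radau methods.

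Let the data be samples of a smooth positive function $f$. As $\Delta x\to0$, consistency of the flux gives $Q'(f)g\to-\partial_xg$ and $Q^{(k)}(f)[g_1,\dots,g_k]\to0$ for $k\ge2$, with all $x$-derivatives, for smooth arguments. Only the tree without branching survives in $E$, and
\[
\eta'\cdot E\ \longrightarrow\ (-1)^{p+1}C_0\int\partial_x^{p+1}f\,\log f\,\dd x .
\]
By Lemma~\ref{lm:laplace}, this limit is positive for some $f$. For this $f$ and every sufficiently fine grid, every sufficiently small time step increases the entropy.

\section{Conclusions}\label{sec:conclusions}
We have determined the highest order at which a B-series method can inherit the entropy inequality, for every smooth entropy density with positive definite Hessian. For the Gibbs entropy it is one, so the backward Euler method is optimal in this respect. At higher order, neither smaller steps, nor more stages or derivatives, nor a modified entropy gives a general guarantee, and the same holds for strictly stable multistep methods. A high-order entropic scheme must therefore use more about the system than (P1)--(P3), or leave these classes of methods, as the entropy fix does. Two questions remain open: which densities outside the logarithmic class admit modified entropies at high order, and how the barrier changes when $N$ is fixed in advance.

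\appendix
\section{Proof of Lemma \ref{lm:lift}}\label{app:lift}
By Lemma~\ref{lm:D}, $D$ maps the first space into the second. To prove surjectivity, we split a given $Z\in\cI_+^2\cap\cJ^{m-1}\cap\cH_{2m-1}$ into two parts and find a preimage for each.

\subsection{Splitting}
Every monomial of $Z$ in the variables $\iota_\tau$ has at least two factors, so it has a factor of degree less than $m$. Thus
\[
Z=\sum_{2\le|\tau|<m}\iota_\tau z_\tau,\qquad z_\tau\in\cI,\quad\deg z_\tau=2m-1-|\tau|\ge m .
\]
Let $\mathcal L$ be the algebra generated by the trees of order less than $m$, so that $\cH=\mathcal L\oplus\cJ^{m-1}$. Write $z_\tau=\varphi_\tau+\varphi'_\tau$ accordingly. The $\iota_\tau$ in the sum lie in $\mathcal L$, and $Z\in\cJ^{m-1}$. Hence
\begin{equation}\label{eq:syzygy}
\sum_\tau\iota_\tau\varphi_\tau=0 .
\end{equation}
Since $z_\tau=\pi z_\tau$, we have
\begin{equation}\label{eq:split}
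Z=\sum_\tau\iota_\tau\,\pi\varphi'_\tau+\sum_\tau\iota_\tau\,\pi\varphi_\tau .
\end{equation}

\subsection{The first sum}
As $\varphi'_\tau\in\cJ^{m-1}$ has degree at least $m$, the element $v_0=\pi\varphi'_\tau$ lies in $\cI\cap\cJ^{m-1}$. By Lemma~\ref{lm:D}, there are $v_1,v_2,\dots\in\cI\cap\cJ^m$ with $Dv_{j+1}=v_j$. All $D^j\iota_\tau$ lie in $\cI_+$. So \eqref{eq:parts} gives a preimage of $v_0\iota_\tau$ in $\cI_+^2\cap\cJ^m$.

\subsection{The second sum}
The $\iota_\tau$ in \eqref{eq:syzygy} are independent variables of the polynomial ring $\mathcal L$. Every linear relation among independent variables is generated by the trivial ones, by exactness of the Koszul complex. That is,
\[
\varphi_\tau=\sum_{\tau'}\psi_{\tau\tau'}\iota_{\tau'}\qquad\text{with homogeneous }\psi_{\tau\tau'}=-\psi_{\tau'\tau}.
\]
For $\psi\in\cH$ and homogeneous $a,b\in\cI_+$ of degree less than $m$, define
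\[
\Lambda(\psi;a,b)=a\,\pi(\psi b)-b\,\pi(\psi a)=b\,B\delta(\psi a)-a\,B\delta(\psi b).
\]
The second sum in \eqref{eq:split} equals $\frac12\sum\Lambda(\psi_{\tau\tau'};\iota_\tau,\iota_{\tau'})$. The first expression for $\Lambda$ shows that $\Lambda\in\cI_+^2$. The second shows that $\Lambda\in\cJ^m$ whenever its degree is $2m$. Since $D$ commutes with $\pi$ in degrees at least two,
\[
D\Lambda(\psi;a,b)=\Lambda(D\psi;a,b)+\Lambda(\psi;Da,b)+\Lambda(\psi;a,Db).
\]
Given $\Lambda(\psi_0;a,b)$ of degree $2m-1$, choose homogeneous $\psi_j$ with $D\psi_{j+1}=\psi_j$. The finite sum
\[
\sum_{j\ge0}(-1)^j\sum_{i=0}^j\binom ji\Lambda(\psi_{j+1};D^ia,D^{j-i}b)
\]
lies in $\cI_+^2\cap\cJ^m\cap\cH_{2m}$, and its image under $D$ telescopes to $\Lambda(\psi_0;a,b)$. This completes the proof. \qed

\section{Proof of Corollary \ref{cor:lmm}}\label{app:lmm}
The method \eqref{eq:lmm} has an underlying one-step method, which is a formal B-series of order $p$ whose iterates satisfy \eqref{eq:lmm} as an identity of power series in $h$ \cite[Section XV.2]{HLW}. Let $\Phi_h$ be its truncation after the trees of order $p+1$. On $\dot f=\lambda f$, the error term of order $p+1$ is the nonzero error constant of \eqref{eq:lmm}, up to sign. So the effective order of $\Phi_h$ is $p$.

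Take the system given by Theorem~\ref{thm:drift} for $\Phi_h$, and extend $Q$ by zero to $\R^{dN}$. For small $h$, the recursion \eqref{eq:lmm} is uniquely solvable. Moreover, $\Phi_h=\mathrm{id}+O(h)$ in $C^1$, and uniformly in $f$,
\[
\sum_j\alpha_j\Phi_h^j(f)-h\sum_j\beta_jQ(\Phi_h^j(f))=O(h^{p+2}).
\]
Put $d_k=f^{k+1}-\Phi_h(f^k)$ and $\bar d_k=\max_{0\le i<s}|d_{k+i}|$. For $0\le j\le s$,
\[
f^{k+j}=\Phi_h^j(f^k)+\sum_{i<j}d_{k+i}+O(h\bar d_k).
\]
Inserting this into \eqref{eq:lmm} gives
\[
\sum_{i=0}^{s-1}\Big(\sum_{j>i}\alpha_j\Big)d_{k+i}=O(h\bar d_k+h^{p+2}).
\]
The characteristic polynomial of the left-hand side is $(\zeta-1)^{-1}\sum_j\alpha_j\zeta^j$. By strict stability, its companion matrix is a contraction in a suitable norm, and the term $O(h\bar d_k)$ can be absorbed for small $h$. The starting values give $d_0,\dots,d_{s-2}=O(h)$. Hence $|d_k|\le K(h\vartheta^k+h^{p+2})$ with $K$ and $\vartheta<1$ independent of $h$, which is \eqref{eq:pseudo}. \qed

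\begin{thebibliography}{99}
\small
\bibitem{BC} C.~Bolley and M.~Crouzeix, \emph{Conservation de la positivit\'e lors de la discr\'etisation des probl\`emes d'\'evolution paraboliques}, RAIRO Anal. Num\'er., 12 (1978), pp.~237--245.
\bibitem{BEJ} M.~Bukal, E.~Emmrich, and A.~J\"ungel, \emph{Entropy-stable and entropy-dissipative approximations of a fourth-order quantum diffusion equation}, Numer. Math., 127 (2014), pp.~365--396.
\bibitem{BB} K.~Burrage and J.~C. Butcher, \emph{Stability criteria for implicit Runge--Kutta methods}, SIAM J. Numer. Anal., 16 (1979), pp.~46--57.
\bibitem{Butcher} J.~C. Butcher, \emph{An algebraic theory of integration methods}, Math. Comp., 26 (1972), pp.~79--106.
\bibitem{CHKL} Z.~Cai, J.~Hu, Y.~Kuang, and B.~Lin, \emph{An entropic method for discrete systems with Gibbs entropy}, arXiv:2106.12428, 2021.
\bibitem{CFM} P.~Chartier, E.~Faou, and A.~Murua, \emph{An algebraic approach to invariant preserving integrators: the case of quadratic and Hamiltonian invariants}, Numer. Math., 103 (2006), pp.~575--590.
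\bibitem{CM} P.~Chartier and A.~Murua, \emph{Preserving first integrals and volume forms of additively split systems}, IMA J. Numer. Anal., 27 (2007), pp.~381--405.
\bibitem{CK} A.~Connes and D.~Kreimer, \emph{Hopf algebras, renormalization and noncommutative geometry}, Comm. Math. Phys., 199 (1998), pp.~203--242.
\bibitem{Dahlquist} G.~Dahlquist, \emph{G-stability is equivalent to A-stability}, BIT, 18 (1978), pp.~384--401.
\bibitem{FHP} E.~Faou, E.~Hairer, and T.-L. Pham, \emph{Energy conservation with non-symplectic methods: examples and counter-examples}, BIT, 44 (2004), pp.~699--709.
\bibitem{GKS} S.~Gottlieb, D.~I. Ketcheson, and C.-W. Shu, \emph{Strong Stability Preserving Runge--Kutta and Multistep Time Discretizations}, World Scientific, 2011.
\bibitem{HLW} E.~Hairer, C.~Lubich, and G.~Wanner, \emph{Geometric Numerical Integration}, 2nd ed., Springer, 2006.
\bibitem{IQT} A.~Iserles, G.~R.~W. Quispel, and P.~S.~P. Tse, \emph{B-series methods cannot be volume-preserving}, BIT, 47 (2007), pp.~351--378.
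\bibitem{JM} A.~J\"ungel and J.-P. Mili\v{s}i\'c, \emph{Entropy dissipative one-leg multistep time approximations of nonlinear diffusive equations}, Numer. Methods Partial Differential Equations, 31 (2015), pp.~1119--1149.
\bibitem{JS} A.~J\"ungel and S.~Schuchnigg, \emph{Entropy-dissipating semi-discrete Runge--Kutta schemes for nonlinear diffusion equations}, Commun. Math. Sci., 15 (2017), pp.~27--53.
\bibitem{LM} M.~Langer and V.~Maz'ya, \emph{On $L^p$-contractivity of semigroups generated by linear partial differential operators}, J. Funct. Anal., 164 (1999), pp.~73--109.
\bibitem{LMR} P.~G. LeFloch, J.~M. Mercier, and C.~Rohde, \emph{Fully discrete, entropy conservative schemes of arbitrary order}, SIAM J. Numer. Anal., 40 (2002), pp.~1968--1992.
\bibitem{LR} P.~Lesaint and P.-A. Raviart, \emph{On a finite element method for solving the neutron transport equation}, in Mathematical Aspects of Finite Elements in Partial Differential Equations, Academic Press, 1974, pp.~89--123.
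\bibitem{Lozano1} C.~Lozano, \emph{Entropy production by explicit Runge--Kutta schemes}, J. Sci. Comput., 76 (2018), pp.~521--564.
\bibitem{Lozano2} C.~Lozano, \emph{Entropy production by implicit Runge--Kutta schemes}, J. Sci. Comput., 79 (2019), pp.~1832--1853.
\bibitem{MMMV} R.~I. McLachlan, K.~Modin, H.~Munthe-Kaas, and O.~Verdier, \emph{B-series methods are exactly the affine equivariant methods}, Numer. Math., 133 (2016), pp.~599--622.
\bibitem{MS} R.~I. McLachlan and A.~Stern, \emph{Functional equivariance and conservation laws in numerical integration}, Found. Comput. Math., 24 (2024), pp.~149--177.
\bibitem{RK} H.~Ranocha and D.~I. Ketcheson, \emph{Energy stability of explicit Runge--Kutta methods for nonautonomous or nonlinear problems}, SIAM J. Numer. Anal., 58 (2020), pp.~3382--3405.
\bibitem{RSDPK} H.~Ranocha, M.~Sayyari, L.~Dalcin, M.~Parsani, and D.~I. Ketcheson, \emph{Relaxation Runge--Kutta methods: fully discrete explicit entropy-stable schemes for the compressible Euler and Navier--Stokes equations}, SIAM J. Sci. Comput., 42 (2020), pp.~A612--A638.
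\bibitem{Spijker} M.~N. Spijker, \emph{Contractivity in the numerical solution of initial value problems}, Numer. Math., 42 (1983), pp.~271--290.
\bibitem{Tadmor} E.~Tadmor, \emph{Entropy stability theory for difference approximations of nonlinear conservation laws and related time-dependent problems}, Acta Numer., 12 (2003), pp.~451--512.
\end{thebibliography}

\end{document}
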